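\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathcal}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\bf The super-hedging price under running risk constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
BSDEs with mean reflection were introduced to price a claim when the law of the hedging portfolio is constrained at every date. Their theory requires a deterministic compensator, and so gives only an upper bound on the price. We determine the infimum over all strategies. For any Lipschitz driver and any nondecreasing loss function, possibly discontinuous and not concave, we prove a duality formula whose multiplier is a deterministic measure on the time interval. In a complete market with random coefficients, we express the price through the smallest concave solution of a first order backward stochastic Hamilton--Jacobi equation. This equation has a single space variable, although there is a continuum of constraints. Under a running Expected Shortfall constraint, an optimal portfolio exists and the price is the value of a restricted optimal stopping problem. For a running Value at Risk constraint on a capital buffer we obtain a closed formula. It shows that the concavification principle of quantile hedging fails by an unbounded factor.
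\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs), in the form given to them by Pardoux and Peng \cite{PP}, describe the wealth of a hedger in a Brownian market. A portfolio with value $Y$, exposure $Z$ and cumulated consumption $K$ super-hedges a claim $\xi$ when
\begin{equation}\label{dyn}
Y_t=Y_T+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s+K_T-K_t,\quad 0\le t\le T,\qquad Y_T\ge \xi .
\end{equation}
If $Y$ must also stay above an obstacle, the cheapest portfolio solves a reflected BSDE \cite{EKP}.

Briand, Elie and Hu \cite{BEH} replaced the obstacle by a constraint on the law of $Y_t$, either
\begin{equation}\label{con}
\e[\ell(t,Y_t)]\ge 0,\qquad 0\le t\le T,
\end{equation}
or a bound on a risk measure of $Y_t$. The quantity which motivates their work is the super-hedging price
\begin{equation}\label{price}
V:=\inf\{Y_0:\ (Y,Z,K)\text{ satisfies \eqref{dyn} and \eqref{con}}\}.
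\end{equation}
They observed that there is in general no pathwise minimal solution, and restricted the problem to $Y_T=\xi$ and deterministic $K$. In that class they constructed a unique \emph{flat} solution, for which $\int_0^T\e[\ell(t,Y_t)]\,dK_t=0$. The theory has since been extended to quadratic and mean field drivers \cite{HHLLW,HMW}, normal reflection \cite{BCCH} and nonlinear expectations \cite{Li}, and approximated by particles \cite{BH}. In all these works the constrained equation has a deterministic compensator. However, a deterministic $K$ holds the same reserve in every scenario, whereas a hedger may put the reserve where it is most useful. The flat solution therefore only bounds $V$ from above.

The true price is understood when the constraints involve finitely many dates. A single date leads to quantile hedging \cite{FL}, to stochastic targets with controlled loss \cite{BET} and to BSDEs with weak terminal condition \cite{BER}. There the loss may be replaced by its concave envelope. Jiao, Klopfenstein and Tankov \cite{JKT} treat finitely many dates and a concave $\ell$, by dynamic programming with one additional state variable per date. Bouchard, Bouveret and Chassagneux \cite{BBC} give a backward algorithm for one probability constraint involving finitely many dates. To our knowledge, the price \eqref{price} has not been characterized.

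\medskip

The aim of this paper is to compute $V$, without any concavity or continuity of $\ell$ in the wealth variable. Let $y_*$ be the smallest initial wealth allowed by \eqref{con} at time $0$. For every Lipschitz driver we first prove that
\begin{equation}\label{intro1}
V=y_*\vee\max_{\mu}\ \inf_{(Y,Z,K)\text{ as in \eqref{dyn}}}\Big\{Y_0-\int_{[0,T]}\e[\ell(t,Y_t)]\,\mu(dt)\Big\},
\end{equation}
where $\mu$ ranges over the finite nonnegative measures on $[0,T]$. The problem is not convex, yet it has no duality gap. The Skorokhod condition of \cite{BEH} survives, with $\mu$ in place of $dK$.

Our main result solves the inner problem in a complete market with state price density $\Gamma$. For a bounded loss function,
\begin{equation}\label{intro2}
V=y_*\vee\sup_{m}\ u^m(0,1),
\end{equation}
where $m$ ranges over the bounded nonnegative functions on $[0,T]$, and $u^m$ is the smallest solution, concave in $q>0$, of the backward stochastic Hamilton--Jacobi equation
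\begin{equation}\label{HJ}
u(t,q)=q\,\Gamma_T\,\xi-\int_t^T m_s\,\ell\Big(s,\frac{\partial_q u(s,q)}{\Gamma_s}\Big)ds-\int_t^T v(s,q)\cdot dB_s .
\end{equation}
The Hamiltonian is the loss function itself, not its concave envelope. No Markov structure is required. Unbounded losses are reached by truncation.

We then solve the Expected Shortfall problem formulated in \cite[Section 6.2]{BEH}. At level $\alpha$, the flat solution can overstate the cost of the constraint by the factor $1/\alpha$. We also compute $V$ in closed form for a running Value at Risk constraint.

Several of our tools have a history. Lagrange relaxation of expectation constraints is used in \cite{PTZ}, and measure multipliers for running constraints appear in the optimality conditions of \cite{HTX,Dau}. Convexification by Brownian lotteries and the use of a Legendre transform come from \cite{BET,BER,BBC}. Backward stochastic Hamilton--Jacobi equations go back to Peng \cite{Peng}. Integral estimates based on a one-sided bound on second derivatives are classical for deterministic equations \cite{Dou,LT}. The new difficulties here are to mix strategies without violating the constraint at any date, and to compare solutions of \eqref{HJ}, whose Hamiltonian is random, discontinuous and neither convex nor concave.

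\medskip

Section \ref{s:setup} sets up the problem. Formula \eqref{intro1} is proved in Section \ref{s:dual}. Section \ref{s:eq} studies the equation, and Section \ref{s:price} proves \eqref{intro2}. The two risk measures are treated in Section \ref{s:app}.

\paragraph{Notations.}
We fix $T>0$. The space $\Omega$ is the Wiener space of paths indexed by $[0,\infty)$, with $d$-dimensional canonical process $B$ and augmented filtration $(\m F_t)$. We write $\e_t=\e[\,\cdot\,|\m F_t]$, and $\m P$ for the progressive $\sigma$-field on $\Omega\times[0,T]$. Moreover:
\begin{itemize}\setlength\itemsep{0pt}
\item $\m S^2$ is the space of continuous adapted $Y$ with $\e\sup_{t\le T}|Y_t|^2<\infty$, and $\m A^2$ is its subset of nondecreasing processes starting from $0$;
\item $\m H^2$ is the space of $\R^d$-valued progressive $Z$ with $\e\int_0^T|Z_t|^2dt<\infty$;
\item $\m C_T=C([0,T],\R)$, and $\m M$ is the set of finite nonnegative measures $\mu$ on $[0,T]$, with mass $|\mu|$;
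\item $\m N$ is the set of bounded nonnegative martingales on $[0,T]$. They are continuous.
\end{itemize}

\section{Problem set up}\label{s:setup}

\subsection{Presentation of the super-hedging problem}

The infimum \eqref{price} is taken over $(Y,Z,K)\in\m S^2\times\m H^2\times\m A^2$, so $K$ may be random. For $X\in L^2(\m F_T)$, let $(Y^X,Z^X)$ solve the BSDE with driver $f$ and terminal value $X$. We set
\[
\m X:=\{X\in L^2(\m F_T):X\ge\xi\},\qquad g^X(t):=\e[\ell(t,Y^X_t)].
\]
By the comparison theorem \cite{EPQ}, $Y^X\ge Y^\xi$ for $X\in\m X$. The loss functions we have in mind include:
\begin{itemize}\setlength\itemsep{0pt}
\item $\ell(t,y)=y-b_t$, a lower bound on the mean;
\item $\ell(t,y)=c_t-(L_t-y)^+$, a bound on the expected loss below a benchmark $L$;
\item $\ell(t,y)=\ind_{y\ge L_t}-p_t$, a Value at Risk constraint.
\end{itemize}
Here $L$ is continuous and adapted, while $b$, $c>0$ and $p\in(0,1)$ are continuous and deterministic.

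\subsection{Assumptions on the coefficients}

The following assumptions are in force throughout.
\begin{itemize}
\item[$(H_f)$] The driver $f$ is $\m P\otimes\m B(\R^{1+d})$-measurable and $\lambda$-Lipschitz in $(y,z)$, and $\e\int_0^T|f(t,0,0)|^2dt<\infty$.
\item[$(H_\xi)$] The claim $\xi$ belongs to $L^2(\m F_T)$.
\item[$(H_\ell)$] The loss $\ell$ is $\m P\otimes\m B(\R)$-measurable, and:
\begin{enumerate}\setlength\itemsep{0pt}
\item a.s., for all $t$, $\ell(t,\cdot)$ is nondecreasing and right-continuous, and $|\ell(t,y)|\le C(1+|y|)$;
\item a.s., for all $a<b$, the map $t\mapsto\int_a^b\ell(t,y)\,dy$ is continuous;
\item $\e[\ell(t,\infty)]>0$ for all $t$, and the deterministic function $\ell(0,\cdot)$ has at most one zero.
\end{enumerate}
\end{itemize}
We put $y_*:=\inf\{y:\ell(0,y)\ge0\}\in[-\infty,\infty)$. Then $\ell(0,y)>0$ for every $y>y_*$. The complete market corresponds to the following additional assumption.
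\begin{itemize}
\item[$(H_\Gamma)$] $f(t,y,z)=-r_ty-\theta_t\cdot z$, with $r$ and $\theta$ bounded and progressive.
\end{itemize}
In this case $\Gamma_t:=\exp\big(-\int_0^t(r_s+\frac12|\theta_s|^2)ds-\int_0^t\theta_s\cdot dB_s\big)$ satisfies $\Gamma_tY^X_t=\e_t[\Gamma_TX]$.

\begin{rem}
Every adapted loss function allowed in \cite{BEH} satisfies $(H_\ell)$, and so does the Value at Risk loss. We do not assume that $\xi$ satisfies the constraint at maturity.
\end{rem}

\subsection{Definition of solution, main results and discussion}

The dual function of the problem is
\[
\Phi(\mu):=\inf_{X\in\m X}\Big\{Y_0^X-\int g^X\,d\mu\Big\}\in[-\infty,\infty),\qquad\mu\in\m M .
\]
Equation \eqref{HJ} is understood in the following elementary sense.

\begin{df}
A \emph{concave field} is a real $\m P\otimes\m B((0,\infty))$-measurable map $u$ which is a.s.\ continuous in $t$ and concave in $q$. We write $\partial_qu$ for its left derivative. It is a \emph{supersolution} of \eqref{HJ} if, for a.e.\ $q$, we have $u(T,q)\ge q\Gamma_T\xi$ and
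\[
u(t,q)-\int_0^tm_s\,\ell\big(s,\partial_qu(s,q)/\Gamma_s\big)ds
\]
is a supermartingale. It is a \emph{solution} if, for a.e.\ $q$, equality holds at $T$ and this process is a martingale.
\end{df}

Theorem \ref{t:dual} states that $V=y_*\vee\max\Phi$. Theorem \ref{t:main}, our main result, shows that \eqref{HJ} has a smallest concave supersolution and that \eqref{intro2} holds. This supersolution is a solution when $\ell$ is continuous in $y$. In general it solves the equation with the jumps of $\ell$ filled in.

Minimality is essential. Indeed $q\Gamma_tY^\xi_t-\e_t\int_t^Tm_s\ell(s,Y^\xi_s)ds$ is always a solution, and it corresponds to the hedger who ignores the constraint. Formally, $\partial_qu$ solves a scalar conservation law, and minimality replaces the entropy and boundary conditions.

We obtain the equation only for linear drivers. We prove that the infimum is attained only for the Expected Shortfall, in Theorem \ref{t:ES}. For general losses, we make no claim on attainment.

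\subsection{A priori estimates}

The first lemma says that consumption is useless, and quantifies the effect of additional cash.

\begin{lemma}\label{l:cash}
Let $(Y,Z,K)$ satisfy \eqref{dyn} and let $c\ge0$. There is $X\in\m X$ with $Y^X_0=Y_0+c$ and $Y^X\ge Y+e^{-\lambda T}c$. In particular $V=\inf\{Y_0^X:X\in\m X,\ g^X\ge0\}$, and $\Phi(\mu)$ is the inner infimum in \eqref{intro1}.
\end{lemma}

\begin{proof}
Let $\tilde Y\in\m S^2$ solve the forward equation $\tilde Y_t=Y_0+c-\int_0^tf(s,\tilde Y_s,Z_s)ds+\int_0^tZ_s\cdot dB_s$. The difference $\Delta=\tilde Y-Y$ satisfies $\Delta_t=c+\int_0^ta_s\Delta_sds+K_t$ with $|a|\le\lambda$. Hence $\Delta\ge e^{-\lambda T}c$. Take $X=\tilde Y_T$.
\end{proof}

For $\eta>0$, set $\ell^\eta(t,y):=\eta^{-1}\int_y^{y+\eta}\ell(t,x)dx$. This function is jointly continuous, and
\[
\ell(t,y)\le\ell^\eta(t,y)\le\ell(t,y+\eta).
\]
Let $g^X_\eta$ and $\Phi_\eta$ be associated with $\ell^\eta$. Note that $g^X_\eta\in\m C_T$.

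\begin{lemma}\label{l:slater}
(i) For $X\in\m X$ there is $X'\in\m X$ with $Y_0^{X'}=Y_0^X+e^{\lambda T}\eta$ and $g^{X'}\ge g^X_\eta$. Consequently $\Phi_\eta\le\Phi\le\Phi_\eta+e^{\lambda T}\eta$.

(ii) There are $X^\circ\in\m X$ and $c_0>0$ such that $g^{X^\circ}\ge c_0$.
\end{lemma}

\begin{proof}
Item (i) is Lemma \ref{l:cash} with $c=e^{\lambda T}\eta$. For (ii), the continuous functions $t\mapsto\e[\ell^1(t,Y^\xi_t+n)]$ increase to $\e[\ell(t,\infty)]>0$. By compactness, one of them is positive on all of $[0,T]$. Apply Lemma \ref{l:cash} to $Y^\xi$ with $c=e^{\lambda T}(n+1)$.
\end{proof}

\section{Duality for general drivers}\label{s:dual}

\subsection{Mixing strategies}

A lottery held just after time $0$ averages both the prices and the losses of several strategies. While it is in progress, however, the wealth takes intermediate values, and the constraint may fail. We avoid this by drawing the date of the lottery at random.

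\begin{prop}\label{p:mix}
Let $\eta>0$ and $X^1,\dots,X^n\in\m X$, and let $(\pi_i)$ be probability weights. Put $x_i=Y_0^{X^i}$, $x=\sum_i\pi_ix_i$ and $\bar g=\sum_i\pi_ig^{X^i}_\eta$. Assume that $x>y_*$ and $\min\bar g>0$. Then for every $\ep>0$ there is $X\in\m X$ with $Y_0^X\le x+\ep$ and $\min g^X_\eta>0$.
\end{prop}

\begin{proof}
Fix an integer $k$ and $\delta\in(0,T)$. Cut $[0,\delta]$ into consecutive intervals $I_0,\dots,I_k$ of equal length. Let $J$ be a function of the Brownian increment over $I_0$, uniform on $\{1,\dots,k\}$. For $1\le j\le k$, let $\iota_j$ be a function of the increment over $I_j$ with $\p(\iota_j=i)=\pi_i$. Set $\iota=\iota_J$ and $X=X^\iota\in\m X$, and write $Y^i=Y^{X^i}$.

\step{Step 1. The constraint after $\delta$}
As $\iota$ is $\m F_\delta$-measurable, uniqueness for BSDEs gives $Y^X_t=Y^\iota_t$ for $t\ge\delta$. With $\chi^i_t=\ell^\eta(t,Y^i_t)$, we get
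\[
|g^X_\eta(t)-\bar g(t)|\le\sum_i\e\big|\e_\delta[\chi_t^i]-\e[\chi_t^i]\big|,\qquad\delta\le t\le T.
\]
The contractions $\e_\delta$ converge to $\e$ pointwise on $L^1$ as $\delta\to0$, hence uniformly on compact sets. The set $\{\chi_t^i:t\in[0,T]\}$ is compact in $L^1$. Therefore $g^X_\eta>0$ on $[\delta,T]$ for small $\delta$.

\step{Step 2. The constraint before $\delta$}
Let $M_t=\e_t[x_\iota]$. Since $\|X\|_{L^2}\le\sum_i\|X^i\|_{L^2}$, the standard estimates bound $\e\int_0^T|f(s,Y^X_s,Z^X_s)|^2ds$ independently of $\delta$. For $t\le\delta$,
\[
Y^X_t-M_t=\e_t\Big[Y^\iota_\delta-x_\iota+\int_t^\delta f(s,Y^X_s,Z^X_s)ds\Big],
\]
so $\sup_{t\le\delta}\|Y^X_t-M_t\|_{L^2}\to0$. In particular $Y_0^X\to x$. The martingale $M$ stays in $[\min x_i,\max x_i]$, and $\ell^\eta$ is continuous with linear growth. It follows that
\begin{equation}\label{close}
\sup_{t\le\delta}\big|g^X_\eta(t)-\e[\ell^\eta(0,M_t)]\big|\longrightarrow0\quad\text{as }\delta\to0 .
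\end{equation}
On $I_0$ we have $M_t=x$. For $t\in I_j$ with $j\ge1$, we have $M_t=x_\iota$ on $\{J<j\}$ and $M_t=x$ on $\{J>j\}$. Put $c=\min\{\bar g(0),\ell^\eta(0,x)\}$, which is positive since $x>y_*$. For all $t\le\delta$,
\[
\e[\ell^\eta(0,M_t)]\ge\Big(1-\frac1k\Big)c-\frac1k\,\big|\ell^\eta(0,\min\nolimits_i x_i)\big| .
\]
Choose $k$ so that the right side exceeds $c/2$. Then choose $\delta$ small, using \eqref{close} and Step 1.
\end{proof}

\subsection{The duality formula}

\begin{thm}\label{t:dual}
Under $(H_f)$, $(H_\xi)$ and $(H_\ell)$,
\[
V=y_*\vee\max_{\mu\in\m M}\Phi(\mu).
\]
If $V>y_*$, every optimal $X$ and every maximizer $\mu$ satisfy $\int\e[\ell(t,Y_t^X)]\,\mu(dt)=0$.
\end{thm}

\begin{proof}
If $g^X\ge0$, then $Y_0^X\ge y_*$ and $Y_0^X\ge\Phi(\mu)$ for all $\mu$. Hence $V\ge y_*\vee\sup\Phi$.

\step{Step 1. The reverse inequality}
Let $x>y_*\vee\sup\Phi$ and $\eta>0$. Let $\m K$ be the convex hull of $\{(Y_0^X,g^X_\eta):X\in\m X\}$ in $\R\times\m C_T$. We claim that $\m K$ meets the open convex set $O=\{(x',g):x'<x,\ \min g>0\}$.

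Otherwise the Hahn--Banach theorem gives a nonzero functional $(x',g)\mapsto ax'-\int g\,d\mu$ whose infimum over $\m K$ is at least its supremum over $O$. This forces $a\ge0$ and $\mu\in\m M$, and the supremum equals $ax$. If $a=0$, testing with $X^\circ$ gives $c_0|\mu|\le0$, which is impossible. So $a>0$ and $\Phi(\mu/a)\ge\Phi_\eta(\mu/a)\ge x$, a contradiction.

There is thus a finite mixture with mean price less than $x$ and $\min\bar g>0$. Adding cash by Lemma \ref{l:cash}, we may assume that its mean price is $x$. Proposition \ref{p:mix} and Lemma \ref{l:slater}(i) then give $X\in\m X$ with
\begin{equation}\label{strict}
Y_0^X\le x+\eta+e^{\lambda T}\eta,\qquad\inf_tg^X(t)>0 .
\end{equation}
Hence $V\le x$.

\step{Step 2. Attainment}
Each $\Phi_\eta$ is an infimum of weakly continuous functions on $\m M$, so it is upper semicontinuous. By Lemma \ref{l:slater}(i), so is $\Phi$. Moreover $\Phi(0)=Y_0^\xi$ and $\Phi(\mu)\le Y_0^{X^\circ}-c_0|\mu|$. Since bounded subsets of $\m M$ are relatively compact, the supremum is attained. The last assertion follows from $V=\Phi(\mu)\le Y_0^X-\int g^Xd\mu\le V$.
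\end{proof}

\begin{rem}
Take $\ell(t,y)=y-b_t$, and $(H_\Gamma)$ with $r=0$ and a constant $\theta\ne0$. Then
\[
Y_0^X-\int g^Xd\mu=\e\Big[\Gamma_TX\Big(1-\int\Gamma_t^{-1}\mu(dt)\Big)\Big]+\int b\,d\mu .
\]
So $\Phi(\mu)=-\infty$ unless $\int\Gamma_t^{-1}\mu(dt)\le1$ a.s., that is, unless $\mu=c\,\delta_0$ with $c\le1$. Hence $V=b_0\vee Y_0^\xi$. In the presence of a risk premium, a linear constraint costs nothing after time $0$. The flat solution of \cite{BEH} starts from $Y_0^\xi+\sup_t(b_t-\e[Y_t^\xi])^+$.
\end{rem}

\section{The dual equation}\label{s:eq}

In this section, $h:\Omega\times[0,T]\times\R\to[-H,H]$ is $\m P\otimes\m B(\R)$-measurable, and is nondecreasing and right-continuous in its last variable. We study
\begin{equation}\label{HJ0}
w(t,q)=-\int_t^Th\big(s,\partial_qw(s,q)\big)ds-\int_t^Tv(s,q)\cdot dB_s,\qquad q>0,
\end{equation}
with solutions and supersolutions defined as for \eqref{HJ}. For $\delta\ge0$ and $N\in\m N$, set
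\[
J^\delta_t(N,q):=qN_t+\frac\delta2N_t^2-\e_t\int_t^Th(s,N_s)ds,\qquad U^\delta(t,q):=\essinf_{N\in\m N}J_t^\delta(N,q).
\]
The candidate solution is $U:=U^0$. The fields $U^\delta$ with $\delta>0$ will serve as regular subsolutions.

\subsection{A priori estimates}

For $N,N'\in\m N$ and $A\in\m F_t$, let $N\oplus_AN'$ be the martingale with terminal value $\ind_AN_T+\ind_{A^c}N'_T$. After time $t$ it equals $N$ on $A$ and $N'$ on $A^c$. So the family $\{J_t^\delta(N,q)\}_N$ is directed downwards. For fixed $(\delta,q)$ and a given $t$, the gap
\[
e_t(N):=J_t^\delta(N,q)-U^\delta(t,q)\ge0
\]
can therefore be made arbitrarily small in $L^1$. By Jensen's inequality, for $t\le t'$,
\begin{equation}\label{flow}
J_t^\delta(N,q)\le\e_t\Big[J^\delta_{t'}(N,q)-\int_t^{t'}h(s,N_s)ds\Big],\quad\text{with equality if }\delta=0 .
\end{equation}

We shall also toss a fair coin just after a time $t<T$. Let $A_j=\{B^1_{t+1/j}>B^1_t\}$. For bounded $\chi$, the right-continuity of the filtration gives
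\begin{equation}\label{coin}
\e_t[\ind_{A_j}\chi]=\e_t\big[\ind_{A_j}\e_{t+1/j}[\chi]\big]\longrightarrow\tfrac12\e_t[\chi]\quad\text{in }L^1 .
\end{equation}

\begin{lemma}\label{l:reg}
The field $U^\delta$ has a version which is c\`adl\`ag in $t$, concave and nondecreasing in $q$, and satisfies $|U^\delta(t,q)|\le H(T-t)$. The function $a(t):=\e[U^\delta(t,q)]+Ht$ is nondecreasing. If $\delta=0$, this version is continuous in $t$. If $\delta>0$, the map $q\mapsto U^\delta(t,q)+q^2/(2\delta)$ is convex.
\end{lemma}

\begin{proof}
The lower bound is clear, and the upper bound follows by taking $N=0$. Concavity and monotonicity hold a.s.\ for fixed arguments, because $J^\delta_t$ is affine and nondecreasing in $q$.

Let $e_{t'}(N)\to0$ in \eqref{flow}. We find that $U^\delta(t,q)+Ht$ is a submartingale. Its mean $a$ is nondecreasing, and is upper semicontinuous as an infimum of continuous functions. So $a$ is right-continuous and a c\`adl\`ag version exists. If $\delta=0$, the equality in \eqref{flow} shows that $U(t,q)-Ht$ is also a supermartingale. Then $U(\cdot,q)$ is the sum of a martingale and a Lipschitz process, and is continuous.

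Now let $\delta>0$, $t<T$, $0<\eta<q$ and $N^\pm\in\m N$, and put $\Delta=N_t^+-N_t^-$. We use $N^+\oplus_{A_j}N^-$ as a competitor and let $j\to\infty$. By \eqref{coin},
\begin{align*}
U^\delta(t,q)&\le\tfrac12\big[J^0_t(N^+,q)+J^0_t(N^-,q)\big]+\tfrac\delta8(N_t^++N_t^-)^2\\
&=\tfrac12\big[J^\delta_t(N^+,q+\eta)+J_t^\delta(N^-,q-\eta)\big]-\tfrac\eta2\Delta-\tfrac\delta8\Delta^2 .
\end{align*}
The sum of the last two terms is at most $\eta^2/(2\delta)$. Minimizing over $N^\pm$, we obtain the midpoint convexity of $U^\delta(t,q)+q^2/(2\delta)$.

Finally, choose c\`adl\`ag versions for rational $q$. Almost surely, the above inequalities hold for all rational arguments, hence for all $t$. Uniformly bounded concave functions are locally equi-Lipschitz, so we may extend by continuity to all $q>0$. By monotonicity in $q$, the extension is a version of $U^\delta$.
\end{proof}

\subsection{Existence of a concave solution}

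We write $\partial_q^+$ for the right derivative, and $h(s,x-)$ for the left limit in $x$.

\begin{prop}\label{p:sol}
For all $q>0$ and $\delta\ge0$:

(i) $U^\delta(t,q)-\int_0^th\big(s,\partial_q^+U^\delta(s,q)-\big)ds$ is a submartingale;

(ii) $U(t,q)-\int_0^th\big(s,\partial_qU(s,q)\big)ds$ is a supermartingale.
\end{prop}

\begin{proof}
Fix $0<\eta<q$ and $\ep>0$. Set $\Delta_s^\pm=\pm[U^\delta(s,q\pm\eta)-U^\delta(s,q)]/\eta$ and $C_1=2H/(\eta\ep)$. Let $N\in\m N$ and write $e_s=e_s(N)$. From $U^\delta(s,q\pm\eta)\le J_s^\delta(N,q)\pm\eta N_s$ we get
\[
\Delta_s^+-e_s/\eta\le N_s\le\Delta_s^-+e_s/\eta .
\]
Distinguishing the cases $e_s\le\eta\ep$ and $e_s>\eta\ep$, we deduce
\begin{equation}\label{sand}
h(s,\Delta_s^+-\ep)-C_1e_s\le h(s,N_s)\le h(s,\Delta_s^-+\ep)+C_1e_s .
\end{equation}

\step{Step 1. Proof of (i)}
Let $S_t=U^\delta(t,q)-\int_0^th(s,\Delta^+_s-\ep)ds$, and let $t<t'$. By \eqref{flow} and \eqref{sand},
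\[
S_t-\e_t[S_{t'}]\le\e_t\Big[e_{t'}+C_1\int_t^{t'}e_s\,ds\Big].
\]
For $s\le t'$, \eqref{flow} also gives $\e[e_s]\le\e[e_{t'}]+a(t')-a(s)$. Letting $\e[e_{t'}]\to0$, we obtain
\[
\e\big[(S_t-\e_t[S_{t'}])^+\big]\le C_1(t'-t)\big(a(t')-a(t)\big).
\]
The left side is subadditive under subdivision of $[t,t']$. The sum of the right sides tends to $0$ with the mesh of the subdivision. Hence $S$ is a submartingale. As $\eta,\ep\downarrow0$, $\Delta_s^+-\ep$ tends to $\partial_q^+U^\delta(s,q)$ strictly from below, and (i) follows by dominated convergence.

\step{Step 2. Proof of (ii)}
Let $\delta=0$ and $S_t=U(t,q)-\int_0^th(s,\Delta_s^-+\ep)ds$. The equality in \eqref{flow}, together with \eqref{sand}, gives
\[
\e_t[S_{t'}]-S_t\le e_t+C_1\,\e_t\int_t^{t'}e_s\,ds .
\]
This equality and the monotonicity of $a$ also give $\e[e_s]\le\e[e_t]+2H(s-t)$ for $s\ge t$. Letting $\e[e_t]\to0$, we get $\e[(\e_t[S_{t'}]-S_t)^+]\le C_1H(t'-t)^2$. By subdivision, $S$ is a supermartingale. Let $\eta,\ep\downarrow0$ and use the right-continuity of $h$.
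\end{proof}

\subsection{Minimality}

\begin{thm}\label{t:min}
The field $U$ is the smallest concave supersolution of \eqref{HJ0}. For a.e.\ $q$, it satisfies \eqref{HJ0} with $h(s,\partial_qU)$ replaced by a process with values in $[h(s,\partial_qU-),h(s,\partial_qU)]$. In particular, $U$ is a solution if $h$ is continuous in its last variable.
\end{thm}

\begin{proof}
By concavity and Fubini's theorem, for a.e.\ $q$ we have $\partial_q^+U=\partial_qU$, $dt\otimes d\p$-a.e. So everything except minimality follows from Proposition \ref{p:sol} and the martingale representation theorem. Let $w$ be a concave supersolution. We must show that $w\ge U$.

\step{Step 1. Reduction to a Lipschitz Hamiltonian}
The function $h^\eta(t,x)=\eta^{-1}\int_x^{x+\eta}h(t,x')dx'$ is Lipschitz in $x$, uniformly in $(\omega,t)$, and $h\le h^\eta\le h(\cdot,\cdot+\eta)$. By the first inequality, $w$ is a supersolution for $h^\eta$. By the second, replacing $N$ by $N+\eta$ shows that $U$ exceeds the field associated with $h^\eta$ by at most $q\eta$. We may therefore assume that $h$ is $L$-Lipschitz in $x$.

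\step{Step 2. A semiconvex difference}
Fix $\delta,\ep>0$ and an integer $n\ge1$. Introduce the bounded nonnegative martingale
\[
\kappa_t=\frac{\delta n^2}2+\e_t\int_0^T\big(h(s,\infty)-h(s,n)\big)ds,
\]
and set
\[
D(t,q)=U^\delta(t,q)-w(t,q)-\kappa_t-\ep(1+q).
\]
The supersolution property gives $w(t,q)\ge-\e_t\int_t^Th(s,\infty)ds$. By continuity, this holds a.s.\ for all $(t,q)$. The constant martingale $n$ gives $U^\delta(t,q)\le qn+\delta n^2/2-\e_t\int_t^Th(s,n)ds$. Hence
\[
D(t,q)\le\min\{qn,\,2HT\}-\ep(1+q).
\]
So $D$ is bounded above, and $D^+(t,\cdot)$ has compact support in $(0,R)$, where $R=1+2HT/\ep$. Also $D(T,\cdot)\le0$. Since $w$ is concave, Lemma \ref{l:reg} gives $\partial^2_{qq}D\ge-1/\delta$ in the sense of measures.

Let $G=h(\cdot,\partial_qw)-h(\cdot,\partial_q^+U^\delta)$. By Proposition \ref{p:sol}(i), for a.e.\ $q$ the process $D(t,q)+\int_0^tG(s,q)ds$ is a submartingale. The field $U^\delta$ is differentiable in $q$, being concave and semiconvex, and $\partial_qw-\partial_qU^\delta=-\partial_qD-\ep$. As $h$ is nondecreasing and Lipschitz, we get $G\le L|\partial_qD|$.

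\step{Step 3. An exponential estimate}
For $\gamma>0$, let $\phi(x)=e^{\gamma x^+}$. This function is convex and nondecreasing, with left derivative $\phi'(x)=\gamma\phi(x)\ind_{x>0}$. By the Meyer--It\^o formula, $\phi(D(t,q))+\int_0^t\phi'(D)G\,ds$ is a local submartingale. It is bounded, so it is a submartingale. Thus, for a.e.\ $q$,
\begin{equation}\label{ito}
\e[\phi(D(t,q))]\le1+L\,\e\int_t^T\phi'(D)\,|\partial_qD|\,(s,q)\,ds .
\end{equation}
For fixed $(\omega,s)$, the function $\phi(D)-1$ is nonnegative and Lipschitz in $q$, with compact support in $(0,R)$. An integration by parts gives
\[
\int_0^R\phi'(D)\,|\partial_qD|^2dq=-\int_0^R\big(\phi(D)-1\big)\,\partial^2_{qq}D(dq)\le\frac1\delta\int_0^R\phi(D)\,dq .
\]
Since $\phi'\le\gamma\phi$, the Cauchy--Schwarz inequality yields
\[
\int_0^R\phi'(D)\,|\partial_qD|\,dq\le\sqrt{\gamma/\delta}\int_0^R\phi(D)\,dq .
\]
We integrate \eqref{ito} over $q\in(0,R)$ and apply Gronwall's lemma:
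\[
\e\int_0^Re^{\gamma D^+(t,q)}dq\le R\exp\big(LT\sqrt{\gamma/\delta}\big).
\]
The exponent on the right is $o(\gamma)$. Letting $\gamma\to\infty$ shows that $D\le0$. Therefore
\[
U(t,q)\le U^\delta(t,q)\le w(t,q)+\kappa_t+\ep(1+q).
\]
Let $\ep\to0$, then $\delta\to0$, then $n\to\infty$. Since $\e[\kappa_t]\to0$, we conclude that $U\le w$.
\end{proof}

\section{The price in a complete market}\label{s:price}

We can now prove the main result. The remaining issue is that the maximizer in Theorem \ref{t:dual} may be singular, whereas \eqref{HJ} involves a density. We smooth the constraint in time by delaying a strategy together with its Brownian motion.

\begin{thm}\label{t:main}
Assume $(H_\xi)$, $(H_\ell)$ and $(H_\Gamma)$, with $\ell$ bounded. For every bounded Borel function $m\ge0$, equation \eqref{HJ} has a smallest concave supersolution $u^m$. It is a solution if $\ell$ is continuous in $y$, and in general it is a solution with the jumps of $\ell$ filled in, as in Theorem \ref{t:min}. Moreover $u^m(0,1)=\Phi(m\,dt)$, and
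\[
V=y_*\vee\sup_m\,u^m(0,1).
\]
\end{thm}

\begin{proof}
Set $\tilde\ell(t,x)=\ell(t,Y_t^\xi+x/\Gamma_t)$, and $\tilde g^N(t)=\e[\tilde\ell(t,N_t)]$ for $N\in\m N$.

\step{Step 1. Identification of $u^m$}
For $N\in\m N$, the variable $X=\xi+N_T/\Gamma_T$ belongs to $\m X$, and $Y^X=Y^\xi+N/\Gamma$. Conversely, for $X\in\m X$, the process $N=\Gamma(Y^X-Y^\xi)$ is a nonnegative martingale. The martingales $N^n_t=\eta+\e_t[N_T\wedge n]$ belong to $\m N$, and for each $t$ we have a.s.\ $N^n_t\ge N_t$ for large $n$. By Fatou's lemma, letting $n\to\infty$ and then $\eta\to0$,
\begin{equation}\label{PhiN}
\Phi(\mu)=Y_0^\xi+\inf_{N\in\m N}\Big\{N_0-\int\tilde g^Nd\mu\Big\}.
\end{equation}
Take $h=m\tilde\ell$. As $\Gamma Y^\xi$ is a martingale, $w$ is a supersolution (resp.\ solution) of \eqref{HJ0} if and only if $w+q\Gamma Y^\xi$ is one of \eqref{HJ}. Theorem \ref{t:min} gives the assertions on $u^m=U+q\Gamma Y^\xi$, and \eqref{PhiN} gives $u^m(0,1)=\Phi(m\,dt)$.

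Let $x>y_*\vee\sup_m\Phi(m\,dt)$ and $x_0=x-Y_0^\xi>0$. By Theorem \ref{t:dual}, it remains to prove that $\Phi(\mu)\le x$ for every $\mu\in\m M$.

\step{Step 2. Strategies which are almost feasible in $L^1(dt)$}
We claim that for every $\ep>0$ there is $N\in\m N$ with
\begin{equation}\label{L1}
N_0=x_0,\qquad\int_0^T\tilde g^N(t)^-\,dt\le\ep .
\end{equation}
Let $\m K$ be the closure in $\R\times L^1(0,T)$ of the set of pairs $(x',g)$ such that $x'\ge N_0$ and $g\le\tilde g^N$ for some $N\in\m N$. Apply \eqref{coin} at time $0$. The initial value of $N\oplus_{A_j}N'$ tends to $(N_0+N_0')/2$. Its expected loss at any $t>0$ tends to $(\tilde g^N(t)+\tilde g^{N'}(t))/2$. So $\m K$ is convex.

Choose $x_1<x_0$ with $Y_0^\xi+x_1>\sup_m\Phi(m\,dt)$. If $(x_1,0)\notin\m K$, strict separation gives $a\ge0$, a bounded $m\ge0$ and $c>0$ such that
\[
aN_0-\int_0^Tm_t\,\tilde g^N(t)\,dt\ge ax_1+c,\qquad N\in\m N .
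\]
If $a>0$, then $\Phi(a^{-1}m\,dt)>Y_0^\xi+x_1$. If $a=0$, then $\Phi(nm\,dt)\ge Y_0^\xi+nc$ for all $n$. Both are impossible, so $(x_1,0)\in\m K$. This yields $N$ with $N_0\le x_0$ and $\int(\tilde g^N)^-dt\le\ep$. Adding a constant to $N$ gives \eqref{L1}.

\step{Step 3. Delaying the strategy}
Let $\tau_s\omega=\omega_{s+\cdot}-\omega_s$, which preserves $\p$. For $N$ as in \eqref{L1}, the process $N^s_t=N_{(t-s)^+}\circ\tau_s$ belongs to $\m N$ and starts from $x_0$. Fix $\eta,M>0$, and let $\tilde\ell^\eta(t,z)=\eta^{-1}\int_z^{z+\eta}\tilde\ell(t,z')dz'$. This function is bounded, and is jointly continuous by $(H_\ell)$. Put
\[
\varpi(\sigma)=\sup_{0\le s\le\sigma}\ \e\Big[\sup_{t\le T,\ 0\le z\le M}\big|\tilde\ell^\eta(t,z)-\tilde\ell^\eta((t-s)^+,z)\circ\tau_s\big|\Big].
\]
If $F$ is an integrable variable with values in a separable Banach space, then $F\circ\tau_s\to F$ in $L^1$ as $s\to0$. Indeed this holds for bounded continuous functionals of $\omega$, which are dense. We apply this in $C([0,T]\times[0,M])$ and use the uniform continuity of the paths of $\tilde\ell^\eta$ on that set. We find that $\varpi(\sigma)\to0$ as $\sigma\to0$. Note that $\varpi$ does not depend on $N$.

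Since $\p(N_t^s>M)\le x_0/M$, we have for all $s\le\sigma$ and $t\le T$
\[
\tilde g^{N^s+\eta}(t)\ge\e[\tilde\ell^\eta(t,N^s_t)]\ge\tilde g^N\big((t-s)^+\big)-\varpi(\sigma)-2\|\ell\|_\infty x_0/M .
\]
Moreover $\tilde g^N(0)=\ell(0,x)\ge0$. So \eqref{L1} gives $\sigma^{-1}\int_0^\sigma\tilde g^N((t-s)^+)ds\ge-\ep/\sigma$ for \emph{every} $t$. We use $N^s+\eta$ in \eqref{PhiN} and average over $s\in(0,\sigma)$:
\[
\Phi(\mu)\le x+\eta+|\mu|\Big(\frac\ep\sigma+\varpi(\sigma)+\frac{2\|\ell\|_\infty x_0}M\Big).
\]
Let successively $\ep\to0$, $\sigma\to0$, $M\to\infty$ and $\eta\to0$.
\end{proof}

\begin{rem}
If $\ell$ is unbounded, then $V=\lim V_n$, where $V_n$ is the price for $\ell_n=(-n)\vee\ell\wedge n$. To see this, let $\ep_n(X)=\e[(C(1+\sup_t|Y_t^X|)-n)^+]$, which tends to $0$. For $X\in\m X$,
\[
g^X(t)-\ep_n(X)\le\e[\ell_n(t,Y^X_t)]\le g^X(t)+\ep_n(\xi).
\]
The first inequality and \eqref{strict} give $\limsup V_n\le V$. The second gives $\Phi(\mu)\le V_n+\ep_n(\xi)|\mu|$. As $y_*\le V_n$, Theorem \ref{t:dual} yields $V\le\liminf V_n$. For large $n$ the loss $\ell_n$ satisfies $(H_\ell)$, so Theorem \ref{t:main} computes $V_n$.
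\end{rem}

\section{Extension and application}\label{s:app}

\subsection{Super-hedging under a running Expected Shortfall constraint}

Assume $(H_\Gamma)$. Let $\alpha:[0,T]\to(0,1)$ and $c:[0,T]\to\R$ be continuous. For a variable $Y$ with quantile function $F_Y^{-1}$ and integrable negative part, the Expected Shortfall is
\[
\rho_t(Y)=-\frac1{\alpha_t}\int_0^{\alpha_t}F_Y^{-1}(a)\,da=\max\big\{-\e[\nu Y]:\ 0\le\nu\le1/\alpha_t,\ \e[\nu]=1\big\},
\]
see \cite{FS}. Let $V_{ES}$ be the infimum \eqref{price} with the constraint $\rho_t(Y_t)\le c_t$ for all $t$. This is the price defined in \cite[Section 6.2]{BEH}. By Lemma \ref{l:cash}, we may restrict to $Y=Y^X$ with $X\in\m X$.

For $\mu\in\m M$, let $\m V_\mu$ be the set of progressive processes $\nu$ such that $0\le\nu_t\le1/\alpha_t$ and $\e[\nu_t]=1$ for $\mu$-a.e.\ $t$. We set $A_t=\int_{[0,t]}\nu_s\Gamma_s^{-1}\mu(ds)$. An \emph{admissible portfolio} is a process $Y=Y^\xi+N/\Gamma$, where $N$ is a nonnegative local martingale. This is a self-financing wealth process which stays above $Y^\xi$, and whose exposure need only be locally square integrable.

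\begin{thm}\label{t:ES}
We have
\begin{equation}\label{ES}
V_{ES}=\max\Big\{\e\Big[\Gamma_T\,\xi\,(1-A_T)-\int_{[0,T]}\Gamma_t\,c_t\,dA_t\Big]:\ \mu\in\m M,\ \nu\in\m V_\mu,\ A_T\le1\Big\}.
\end{equation}
Among the admissible portfolios which satisfy the constraint, there is a cheapest one, and its initial value is $V_{ES}$. For every maximizer in \eqref{ES}, it satisfies $\int(c_t-\rho_t(Y_t))\,\mu(dt)=0$.
\end{thm}

The process $A$ is the distribution function of a randomized stopping time. So \eqref{ES} is the price of an American claim which pays $-c_t$ if exercised at $t$, and $\xi$ if never exercised. Its holder may not exercise at a deflated rate $\Gamma\,dA$ exceeding $1/\alpha$ times the average of this rate.

\begin{proof}
Write $\Psi(\mu,\nu)=\e[\Gamma_T\xi(1-A_T)]-\int c\,d\mu$ for the expectation in \eqref{ES}.

\step{Step 1. Weak duality}
Let $Y$ be admissible and satisfy the constraint, and let $A_T\le1$. By localization and Fatou's lemma, $\e\int N\,dA\le N_0$. Hence
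\begin{equation}\label{weak}
-\int c\,d\mu\le-\int\rho_t(Y_t)\,\mu(dt)\le\e\int\nu_tY_t\,\mu(dt)\le\e[\Gamma_T\xi A_T]+N_0 .
\end{equation}
Since $Y_0=\e[\Gamma_T\xi]+N_0$, this reads $\Psi(\mu,\nu)\le Y_0$. Equality forces the Skorokhod condition of the statement.

\step{Step 2. Strong duality}
The map $X\mapsto(c_t-\rho_t(Y_t^X))_t$ is concave with values in $\m C_T$. By Lemma \ref{l:cash}, it is positive for some $X$. The separation argument in the proof of Theorem \ref{t:dual} gives $\mu\in\m M$ with
\[
V_{ES}=\inf_{X\in\m X}\Big\{Y_0^X+\int(\rho_t(Y_t^X)-c_t)\mu(dt)\Big\}=\inf_{X\in\m X}\ \max_{\nu\in\m V_\mu}\Big\{\e[\Gamma_TX(1-A_T)]-\int c\,d\mu\Big\}.
\]
The inner maximum is attained at $\nu_t=\alpha_t^{-1}(\ind_{Y^X_t<\beta_t}+\beta'_t\ind_{Y^X_t=\beta_t})$, where $\beta_t$ is the lower $\alpha_t$-quantile of $Y_t^X$ and $\beta_t'\in[0,1]$ is chosen so that $\e[\nu_t]=1$. The set $\m V_\mu$ is convex and weakly compact in $L^2(\p\otimes\mu)$, and the last expression is affine and continuous in each variable. By the minimax theorem \cite{Sion}, we may exchange the infimum and the maximum. The infimum over $X\ge\xi$ equals $\Psi(\mu,\nu)$ if $A_T\le1$ a.s., and $-\infty$ otherwise. With Step 1, this proves \eqref{ES}.

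\step{Step 3. Existence}
We use a Fatou limit of supermartingales, as in \cite{FK}. Let $(X^n)$ be a minimizing sequence and $N^n=\Gamma(Y^{X^n}-Y^\xi)$. Let $\mathbb D$ consist of $T$ and the rationals of $[0,T]$. Every sequence of nonnegative variables has forward convex combinations which converge a.s.\ in $[0,\infty]$, see \cite[Lemma A1.1]{DS}. Convex combinations preserve the constraint. By a diagonal argument, we may thus assume that $N^n_t\to\tilde N_t$ a.s.\ for all $t\in\mathbb D$.

By Fatou's lemma, $\tilde N$ is a nonnegative supermartingale on $\mathbb D$, and $\tilde N_0=V_{ES}-Y_0^\xi$. Its right limits $\hat N_t$, with $\hat N_T=\tilde N_T$, form a c\`adl\`ag supermartingale such that $\hat N_0\le\tilde N_0$.

If $t_n\to t$ and $\zeta_n\to\zeta$ a.s., with $\zeta$ finite and $\zeta_n\ge\inf_sY_s^\xi$, then $\rho_{t_n}(\zeta_n)\to\rho_t(\zeta)$. Indeed the quantile functions converge a.e., and are dominated on $(0,\max\alpha]$. Applying this twice, we see that $Y^\xi+\tilde N/\Gamma$ satisfies the constraint on $\mathbb D$, and that $Y^\xi+\hat N/\Gamma$ satisfies it on $[0,T]$.

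Let $N\ge\hat N$ be the local martingale part in the Doob--Meyer decomposition of $\hat N$, with $N_0=\hat N_0$. The admissible portfolio $Y=Y^\xi+N/\Gamma$ satisfies the constraint, and $Y_0\le V_{ES}$. By Step 1 and \eqref{ES}, it is optimal and $Y_0=V_{ES}$.
\end{proof}

\begin{rem}
Let $f=0$, let $\alpha$ be constant and assume that $\rho_T(\xi)\le c_T$. The flat solution of \cite{BEH} starts from $\e[\xi]+k$, where $k=\sup_t(\rho_t(\e_t[\xi])-c_t)^+$. Since $\rho_t(\e_t[\xi]+N_t)\ge\rho_t(\e_t[\xi])-N_0/\alpha$, we have
\[
\alpha k\le V_{ES}-\e[\xi]\le k .
\]
The lower bound is attained. Take $\xi=-\ind_E$, with $E\in\m F_{T/2}$ and $\p(E)=\alpha$. Let $c_t=1/2$ on $[0,T/2]$, and let $c$ then increase to $c_T=1$. Here $k=1/2$, while $X=\xi/2$ satisfies the constraint at the additional cost $\alpha/2$. At the level $\alpha=2.5\%$, the flat solution charges forty times the true cost of the constraint.
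\end{rem}

\subsection{Application to a running Value at Risk constraint}

Let $f=0$. We require the wealth to exceed the fair value of the claim by a buffer $b_t$, with probability at least $p_t$:
\[
\p\big(Y_t\ge\e_t[\xi]+b_t\big)\ge p_t,\qquad0\le t\le T .
\]
The functions $b\ge0$ and $p\in(0,1)$ are continuous and deterministic.

\begin{thm}\label{t:VaR}
The price is $V=\e[\xi]+(b_0\vee S)$, where
\[
S=\sup\Big\{\sum_{i=1}^nb_{t_i}(p_{t_i}-p_{t_{i-1}}):\ n\ge1,\ 0\le t_1<\dots<t_n\le T,\ p_{t_1}<\dots<p_{t_n}\Big\},
\]
with the convention $p_{t_0}=0$.
\end{thm}

\begin{proof}
Here $y_*=\e[\xi]+b_0$ and $\tilde\ell(t,x)=\ind_{x\ge b_t}-p_t$.

\step{Step 1. Lower bound}
Let $X$ satisfy the constraint, and let $N_t=\e_t[X-\xi]\ge0$. Set
\[
\Lambda_t(a)=\int_0^aF_{N_t}^{-1}(a')\,da'=\min\{\e[\nu N_t]:0\le\nu\le1,\ \e[\nu]=a\}.
\]
The minimizer may be chosen $\m F_t$-measurable, so $\Lambda_t(a)$ is nonincreasing in $t$. The constraint gives $F_{N_t}^{-1}\ge b_t$ on $(1-p_t,1)$. Hence, for $(t_i)$ as in the statement,
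\[
\Lambda_{t_i}(1-p_{t_{i-1}})\ge b_{t_i}(p_{t_i}-p_{t_{i-1}})+\Lambda_{t_i}(1-p_{t_i}).
\]
The last term is at least $\Lambda_{t_{i+1}}(1-p_{t_i})$ if $i<n$, and is nonnegative if $i=n$. Summing, we get $N_0=\Lambda_{t_1}(1)\ge\sum_ib_{t_i}(p_{t_i}-p_{t_{i-1}})$. So $V\ge\e[\xi]+(b_0\vee S)$.

\step{Step 2. Upper bound}
Let $s_j=jT/n$ and $a_j=1-p_{s_j}$. Starting from $\Lambda^n=0$, define functions on $[0,1]$ backwards by $\Lambda^j=\Lambda^{j+1}$ on $[0,a_j]$ and
\[
\Lambda^j(a)=\max\big\{\Lambda^{j+1}(a),\ \Lambda^{j+1}(a_j)+b_{s_j}(a-a_j)\big\},\qquad a_j\le a\le1 .
\]
Each $\Lambda^j$ is convex, nondecreasing and piecewise linear, vanishes at $0$, and has slope at least $b_{s_j}$ on $(a_j,1)$. It is thus the integrated quantile function of a finitely supported law $\pi_j$ on $[0,\infty)$, with $\pi_j([b_{s_j},\infty))\ge p_{s_j}$. Unwinding the recursion shows that $\Lambda^0(1)$ is zero or one of the sums defining $S$. So $\pi_0$ has mean at most $S$.

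The inequalities $\Lambda^j\ge\Lambda^{j+1}$ say that the laws $\pi_j$ decrease in the increasing concave order. By Strassen's theorem \cite{Str}, they are the marginals of a Markov chain $(\zeta_j)_{0\le j<n}$ which is a supermartingale. We realize the draw of $\zeta_j$ with the Brownian increment over $[s_j,s_j+T/n^2]$. Let $\zeta'_j\ge\zeta_j$ be the martingale part of the chain, with $\zeta_0'=\zeta_0$, and let $N_t=\e_t[\zeta'_{n-1}]$. Then $N\in\m N$, $N_0\le S$, and $N_t\ge\zeta_j$ on $[s_j+T/n^2,s_{j+1}]$.

Let $\eta_n\to0$ bound the oscillations of $b$ and $p$ over intervals of length $T/n$. Then $\tilde g^{N+\eta_n}\ge-\eta_n$ outside a set of times of measure $T/n$. By \eqref{PhiN},
\[
\Phi(m\,dt)\le\e[\xi]+S+\eta_n+\|m\|_\infty T(\eta_n+1/n).
\]
Let $n\to\infty$ and apply Theorem \ref{t:main}.
\end{proof}

\begin{rem}
For a constraint at one date $t>0$, the cost is $b_tp_t$, and it does not change if $\ind_{x\ge b_t}$ is replaced by its concave envelope $\min(x/b_t,1)$ on $[0,\infty)$. For a running constraint this principle fails. Fix $\ep\in(0,1/2)$. On $[0,T/2]$, let $p=\ep$ and let $b$ increase from $0$ to $1/\ep$. On $[T/2,T]$, let $p$ increase from $\ep$ to $1/2$ and let $b=1/p$. The concavified constraint is met at the cost $\max_tb_tp_t=1$, and a deterministic reserve costs $1/\ep$. By Theorem \ref{t:VaR}, the true cost is
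\[
V-\e[\xi]=1+\log\frac1{2\ep}.
\]
As $\ep\to0$, both approximations are wrong by an unbounded factor.
\end{rem}

\begin{rem}
The term $y_*$ cannot be dropped from Theorems \ref{t:dual} and \ref{t:main}. For $b\equiv1$ and $p\equiv1/2$, we have $V=y_*=\e[\xi]+1$. Averaging the strategies $N=0$ and $N=1$ in \eqref{PhiN} gives $\Phi\le\e[\xi]+1/2$.
\end{rem}

\end{document}
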